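# Poles of R-matrices and E-invariants: a direct proof by Chern classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita proved that the pole order of the normalized R-matrix between two simple modules in Hernandez–Leclerc's level-one category is the dimension of an E-invariant of a Dynkin quiver. The known proofs use either equivariant perverse sheaves on quiver varieties or the monoidal and additive categorifications of cluster algebras. We give a short proof that uses neither. The pole order is attained on one diagonal block of the R-matrix. Drinfeld's relations express the relevant entries of this block as integrals of a ratio of two Chern polynomials. One exact sequence of vector bundles then gives the theorem.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a simple Lie algebra of type ADE with Cartan matrix $(c_{ij})_{1\le i,j\le n}$. Write $i\sim j$ if $c_{ij}=-1$. Let $U=U_q(L\mathfrak g)$ be the quantum loop algebra over an algebraically closed field $\Bbbk$ of characteristic $0$, with $q$ transcendental over $\mathbb Q$. Modules are finite-dimensional and of type 1.

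Let $L,L'$ be simple modules with highest weight vectors $v,v'$. Let $L'(z)$ be $L'\otimes\Bbbk(z)$, where Drinfeld generators of loop degree $r$ act with an extra factor $z^r$. The modules $L\otimes L'(z)$ and $L'(z)\otimes L$ are simple over $\Bbbk(z)$ (see [Ch]). The *normalized R-matrix* is the isomorphism
$$R(z)\colon L\otimes L'(z)\to L'(z)\otimes L,\qquad v\otimes v'\mapsto v'\otimes v .$$
Let $\mathfrak o(L,L')$ be its pole order at $z=1$.

Fix a height function $\xi\colon\{1,\dots,n\}\to\mathbb Z$, so that $|\xi(i)-\xi(j)|=1$ for $i\sim j$. Let $Q$ be the Dynkin quiver with an arrow $i\to j$ when $i\sim j$ and $\xi(i)=\xi(j)+1$. Let $I_1,\dots,I_n$ be its indecomposable injective representations over $\mathbb C$. To $w=(w(0),w(1))\in\mathbb N^n\times\mathbb N^n$ we attach two objects:

* the simple module $L(w)$ with Drinfeld polynomials $(1-q^{\xi(i)}x)^{w_i(0)}(1-q^{\xi(i)+2}x)^{w_i(1)}$;
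* a morphism $\phi(w)\colon\bigoplus_i I_i^{\oplus w_i(0)}\to\bigoplus_i I_i^{\oplus w_i(1)}$ lying in the unique open orbit of the automorphism groups of the source and target.

Regard such morphisms as complexes in degrees $0,1$. The *E-invariant* is $E(\phi,\phi')=\operatorname{Hom}(\phi,\phi'[1])$, taken in the homotopy category.

**Theorem** (Fujita [Fu, Theorem 2.7]). *For every height function $\xi$ and all $w,w'$,*
$$\mathfrak o(L(w),L(w'))=\dim E(\phi(w),\phi(w')).$$

Theorem 1.1 of [Fu] is the same statement with $L(w)$ relabelled by the decorated representation $(\ker\phi(w),\operatorname{soc}\operatorname{coker}\phi(w))$. The categorification theorem of [Na, KQ] is needed to state that version and supplies the relabelling. It plays no part in the proof below.

### Previous proofs

The level-one category was introduced in [HL1, HL2]. Fujita's proof uses Nakajima's geometric construction of modules and their tensor products, the decomposition theorem, hyperbolic localization, the Fourier–Laumon transform and transversal slices. It ends with a reduction to indecomposable objects.

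Cao [Ca] proved the symmetrized equality algebraically, in a general setting. Cao, Fujita and Murakami [CFM] then recovered the full theorem as a special case of a much more general result on reachable modules. Their proof identifies each side with a partial F-invariant of a cluster algebra. It rests on the monoidal categorification theory of [KKOP], on Cao's comparison of the $\Lambda$-invariant with a tropical invariant, and on the mutation theory of quivers with potentials [DWZ].

### What is new

The contribution of this paper is the proof, which has three steps.

1. The pole order is attained on certain matrix coefficients of the block $L\otimes v'\to v'\otimes L$ of $R(z)$ (Section 3).
2. These coefficients are integrals over varieties of flagged subrepresentations of $\ker\phi(w)$ (Section 4).
3. With $z=e^{-u}$, the singular factor of the integrand is $u^{-\dim E}$ times the Chern polynomial of a vector bundle. For a suitable dimension vector this bundle is zero (Section 5).

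All pairs $w,w'$ are treated at once. We use no perverse sheaves, geometric construction of modules, cluster algebras or Auslander–Reiten theory. We do not need to know that $L(w)$ is real or how it factors. Beyond Drinfeld's presentation, highest weight theory and the definition of $R(z)$, the inputs are two standard facts about $U$, stated as (A) and (B), and two textbook facts about Chern classes, stated as (C) and (D).

Several ingredients have antecedents. The local operators of Section 2 are Young's $\ell$-root operators [Yo]. The diagonal block was studied by Frenkel and Reshetikhin [FR] and is an analogue of the vacuum matrix elements of [MO]. Lemma 1 is a form of the commutation rule for the T-series of [FH]; see [Zh, §2]. Neguț [Ne1, Ne2] describes general simple modules by iterated residues and relates them to quiver moduli. The varieties of Section 4 are flag versions of those in [Re, Na, KQ]. The subrepresentation chosen in Section 5 realizes the maximum in a formula of Schofield's type [Sc, Fei]. No result from these works is assumed.

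**Notation.** Number the vertices so that $\xi(1)\le\dots\le\xi(n)$, and put $a_i=q^{\xi(i)+1}$. For $i\sim j$ we then have
$$i\to j\iff i>j\iff a_i=qa_j .$$
Write $L=L(w)$ and $L'=L(w')$. Write $\phi=\phi(w)\colon I^0\to I^1$ and $\phi'=\phi(w')\colon J^0\to J^1$, with kernels $M$ and $M'$.

## 2. Standard facts on the quantum loop algebra

### Drinfeld's relations

Let $x^\pm_{i,r},h_{i,r},k_i^{\pm1}$ be the Drinfeld generators [CP, Chapter 12]. For a Laurent polynomial $f=\sum f_rt^r$ put $X_i^\pm(f)=\sum f_rx^\pm_{i,r}$. We have
$$[h_{i,r},X_i^\pm(f)]=\pm\tfrac{[2r]_q}{r}\,X_i^\pm(t^rf).\tag{1}$$
Hence, on a finite-dimensional module, the kernel of $f\mapsto X_i^\pm(f)$ is a nonzero ideal. The Chinese remainder theorem gives a finite sum
$$X_i^\pm(f)=\sum_{b\in\Bbbk^\times}X^\pm_{i,b}(f),$$
where the *local operator* $X^\pm_{i,b}(f)$ depends only on a finite jet of $f$ at $b$. It is therefore defined for any power series $f$ at $b$.

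Put $\psi_i^\pm(t)=k_i^{\pm1}\exp\big(\pm(q-q^{-1})\sum_{r>0}h_{i,\pm r}t^{\mp r}\big)$. On a finite-dimensional module the difference
$$\psi_i^+(t)-\psi_i^-(t)=(q-q^{-1})\sum_{r\in\mathbb Z}[x^+_{i,r},x^-_{i,0}]\,t^{-r}$$
is killed by a nonzero polynomial in $t$. So $\psi_i^\pm(t)$ are the expansions at $\infty$ and $0$ of a single rational function $\psi_i(t)$. These functions commute, and Drinfeld's relations give
$$[X_i^+(f),X_j^-(g)]=\frac{\delta_{ij}}{q-q^{-1}}\sum_{b\ne0,\infty}\operatorname*{Res}_{t=b}\,f(t)g(t)\psi_i(t)\frac{dt}{t},\tag{2}$$
$$\psi_i(t)X_j^\pm(f)=X_j^\pm\big(\gamma_{ij}(t,\cdot)^{\mp1}f\big)\,\psi_i(t),\qquad \gamma_{ij}(t,s)=\frac{t-q^{c_{ij}}s}{q^{c_{ij}}t-s},\tag{3}$$
$$X_i^\pm X_j^\pm\big[(t-q^{\mp1}s)\,g(t,s)\big]=X_j^\pm X_i^\pm\big[(q^{\mp1}t-s)\,g(t,s)\big]\qquad(i\sim j).\tag{4}$$
In (4) the products are extended linearly to functions of two variables, with $t$ belonging to $X_i^\pm$ and $s$ to $X_j^\pm$. If $c_{ij}=0$, then $X_i^\pm$ and $X_j^\pm$ commute.

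By the Chinese remainder theorem, these relations also hold for local operators. In (2), operators at different points commute, and for two operators at $b$ only the residue at $b$ remains.

### $\ell$-weights

An $\ell$-weight is a tuple of joint generalized eigenvalues of $(\psi_i(t))_i$. Let $Y_{i,b}$ be the tuple with $i$th entry $(qt-b)/(t-qb)$ and all other entries $1$. The $Y_{i,b}$ are multiplicatively independent. The highest $\ell$-weight of $L(w)$ is
$$Y^w=\prod_i Y_{i,a_i/q}^{\,w_i(0)}\,Y_{i,a_iq}^{\,w_i(1)}.$$
Let $m_i(t)$ and $m_i'(t)$ be the entries of $Y^w$ and $Y^{w'}$. Then
$$m_i(a_ie^y)=\Big(\frac{qe^y-q^{-1}}{e^y-1}\Big)^{w_i(0)}\Big(\frac{qe^y-q}{e^y-q^2}\Big)^{w_i(1)}\in\ y^{\,w_i(1)-w_i(0)}\,\Bbbk[[y]]^\times,\tag{5}$$
and likewise for $m_i'$ and $w'$.

Put $A_{j,b}=Y_{j,bq}Y_{j,b/q}\prod_{i\sim j}Y_{i,b}^{-1}$. Its $i$th entry is $\gamma_{ij}(t,b)^{-1}$. So by (3), the operator $X^\pm_{j,b}(f)$ multiplies $\ell$-weights by $A_{j,b}^{\pm1}$.

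Call a vector *singular* if all $X_i^+(f)$ kill it. A simple module is generated from its highest vector by the operators $X_i^-(f)$, and its singular vectors are the multiples of the highest vector. This follows from the triangular decomposition of $U$, and it applies equally to $L\otimes L'(z)$ over $\Bbbk(z)$.

### Tensor products

On the Chevalley generators we use the coproduct
$$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\qquad \Delta(k_i)=k_i\otimes k_i,$$
where $0\le i\le n$, and $e_i=x^+_{i,0}$, $f_i=x^-_{i,0}$ for $i\ge1$. The coproduct in [Fu] sends $e_i$ to $e_i\otimes k_i^{-1}+1\otimes e_i$ and $f_i$ to $f_i\otimes1+k_i\otimes f_i$. The two are intertwined by multiplication by $q^{-(\lambda,\mu)}$ on the product of the weight spaces of weights $\lambda$ and $\mu$. This operator is independent of $z$, so the pole orders agree.

Let $U_{>0}$ be the span of the elements of $U$ whose weight is a nonzero sum of simple roots of $\mathfrak g$. Define $U_{<0}$ in the same way with negative signs. We quote two facts.

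**(A)** [Da, Proposition 7.1] $\ \Delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+U_{<0}\otimes U_{>0}$.

**(B)** [HL2, Lemma 3.2] The level-one category is closed under tensor products. That is, every composition factor of $L(w')\otimes L(w)$ is some $L(w'')$.

Commute (A) with $\Delta(x^\pm_{i,0})$ and use (1). This gives
$$\Delta(x^+_{i,r})\in x^+_{i,r}\otimes1+U\otimes U_{>0},\qquad \Delta(x^-_{i,r})\in1\otimes x^-_{i,r}+U_{<0}\otimes U.\tag{6}$$

## 3. One block of the R-matrix detects the pole

Extend scalars to $\Bbbk(z)$ where needed. Define $\iota\colon L\to L\otimes L'(z)$ by $\iota(\ell)=\ell\otimes v'$. Let $\pi\colon L'(z)\otimes L\to L$ take the coefficient of $v'$, killing the other weight spaces of $L'$. By (A) and (6),
$$\begin{aligned}X_i^+(f)\,\iota&=\iota\,X_i^+(f),&\qquad\psi_i(t)\,\iota&=m_i'(t/z)\,\iota\,\psi_i(t),\\ \pi\,X_i^-(f)&=X_i^-(f)\,\pi,&\pi\,\psi_i(t)&=m_i'(t/z)\,\psi_i(t)\,\pi .\end{aligned}\tag{7}$$
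The same identities hold at $z=1$. Put
$$T=\pi\,R(z)\,\iota\ \in\ \operatorname{End}(L)\otimes\Bbbk(z).$$
Then $Tv=v$, and the next lemma determines $T$ completely.

**Lemma 1.** *For $b\in\Bbbk^\times$ we have $T\,X^-_{i,b}(g)=X^-_{i,b}\big(g(t)/m_i'(t/z)\big)\,T$.*

*Proof.* First let $f,g\in\Bbbk(z)[t^{\pm1}]$ satisfy $g=f\cdot m_i'(t/z)$. By (2) and (7), the map
$$D=X_i^-(f)\,\iota-\iota\,X_i^-(g)$$
commutes with every $X_j^+(h)$. Suppose $D\neq0$, and let $\ell$ be a weight vector of maximal weight with $D\ell\ne0$. Then $D\ell$ is a singular vector of non-highest weight in the simple module $L\otimes L'(z)$, which is impossible. So $D=0$. Applying $\pi R(z)$ gives $X_i^-(f)\,T=T\,X_i^-(g)$.

The zeros and poles of $m'_i(t/z)$ lie in $z\Bbbk^\times$, which is disjoint from $\Bbbk^\times$. So $g$ can be chosen with arbitrary jets at finitely many points of $\Bbbk^\times$. The local statement follows. ∎

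The next lemma will show that only the points $b=a_i$ matter.

**Lemma 2.** *If a finite product $\prod_kA_{i_k,b_k}$ is a Laurent monomial in the $2n$ variables $Y_{i,a_iq^{\pm1}}$, then $b_k=a_{i_k}$ for all $k$.*

*Proof.* Each $A_{i,a_i}$ is such a monomial, so we may delete these factors. We must show that no factor remains.

Call a factor $A_{i,b}$ *high* if $b\in\{a_iq^2,a_iq^4,\dots\}$. Its variable $Y_{i,bq}$ must be cancelled by a factor $A_{j,bq}$ with $j\sim i$, and that factor is again high. This cannot continue forever, so no factor is high.

Any remaining factor $A_{i,b}$ now has $b\ne a_i,a_iq^2$. So its variable $Y_{i,b/q}$ must be cancelled by a remaining factor $A_{j,b/q}$. This cannot continue forever either. ∎

For $d\in\mathbb N^n$, let $P_d$ be the ring of power series over $\Bbbk$ in variables $y_{i,p}$, where $1\le i\le n$ and $1\le p\le d_i$. We use $y_{i,p}$ as a local coordinate at $a_i$ through $t_{i,p}=a_ie^{y_{i,p}}$.

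For $g=\prod g_{i,p}(y_{i,p})$, let $\mathbf X^\pm(g)$ be the product of the operators $X^\pm_{i,a_i}(g_{i,p})$ on $L$. From left to right, the pairs $(i,p)$ increase lexicographically in $\mathbf X^+$ and decrease in $\mathbf X^-$. Only a finite jet of $g$ matters, so the definition extends linearly to $P_d$. For an operator $S$ on $L$, let $\langle S\rangle$ be the coefficient of $v$ in $Sv$.

**Proposition 3.** *The number $\mathfrak o(L,L')$ is the largest pole order at $z=1$ among the functions*
$$\langle\mathbf X^+(h)\,T\,\mathbf X^-(g)\rangle,\qquad d\in\mathbb N^n,\quad g,h\in P_d .$$

*Proof.* Put $o=\mathfrak o(L,L')$. These functions are matrix coefficients of $R(z)$, so their pole orders are at most $o$. The leading coefficient
$$\mathbf r=(z-1)^oR(z)\big|_{z=1}\colon L\otimes L'\to L'\otimes L$$
is a nonzero homomorphism. We must find $d,g,h$ with $\langle\mathbf X^+(h)\,\pi\mathbf r\iota\,\mathbf X^-(g)\rangle\ne0$.

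Choose a joint eigenvector $\eta$ of the $\psi_i(t)$ in a maximal weight space of $\operatorname{im}\mathbf r$. It is singular, so by (B) its $\ell$-weight is some $Y^{w''}$.

*The vector $\eta$ lies in $\mathbf r\iota(L)$.* Let $W\subset L\otimes L'$ be the sum of $\iota(L)$ and the images of all $x^-_{i,r}$. Since $L'=\Bbbk v'+\sum x^-_{i,r}L'$, formula (6) gives
$$L_\mu\otimes L'\subset W+\sum_{\nu<\mu}L_\nu\otimes L'$$
for each weight space $L_\mu$. By induction on $\mu$ we get $W=L\otimes L'$. Hence $\operatorname{im}\mathbf r=\mathbf r\iota(L)+\sum x^-_{i,r}\operatorname{im}\mathbf r$. The last sum has no component in a maximal weight space of $\operatorname{im}\mathbf r$, which proves the claim.

*The vector $\pi\eta$ is nonzero.* Write $\eta=\sum\eta_\mu$ with $\eta_\mu\in L'\otimes L_\mu$, and take $\mu$ minimal with $\eta_\mu\ne0$. Since $\eta$ is singular, (6) shows that every $x^+_{i,r}\otimes1$ kills $\eta_\mu$. So $\eta_\mu\in v'\otimes L_\mu$, and $\pi\eta\ne0$.

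Since $L$ is simple, some product $S^+$ of local raising operators sends $\pi\eta$ to a nonzero multiple of $v$. We have $\pi\eta\in\pi\mathbf r\iota(L)$, and $L$ is generated from $v$ by local lowering operators. So there is a product $S^-$ of these with
$$\langle S^+\,\pi\mathbf r\iota\,S^-\rangle\ne0 .$$
By (7), $\pi\eta$ has $\ell$-weight $Y^{w''}/Y^{w'}$, and $\pi\mathbf r\iota$ preserves $\ell$-weights. So $S^\pm$ multiplies $\ell$-weights by $(Y^wY^{w'}/Y^{w''})^{\pm1}$. By Lemma 2, every factor of $S^\pm$ has the form $X^\pm_{i,a_i}(f)$. Comparing weights, each index $i$ occurs equally often in $S^+$ and $S^-$, say $d_i$ times.

It remains to sort the factors. Let $i\sim j$. If $i>j$, then $t-q^{-1}s$ is invertible at $(a_i,a_j)$, so (4) rewrites a product $X^+_{i,a_i}X^+_{j,a_j}$ as a sum of products in the opposite order. If $i<j$, then $t-qs$ is invertible there, and (4) does the same for $X^-_{i,a_i}X^-_{j,a_j}$. Factors with $c_{ij}=0$ commute. Thus $S^+=\mathbf X^+(h)$ and $S^-=\mathbf X^-(g)$ for some $g,h\in P_d$. ∎

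## 4. Matrix coefficients are integrals

Cohomology has coefficients in $\Bbbk$. For a vector bundle $\mathcal V$ of rank $r$, put
$$c_y(\mathcal V)=y^r+c_1(\mathcal V)y^{r-1}+\dots+c_r(\mathcal V).$$
This polynomial is multiplicative in short exact sequences. It is invertible as a Laurent polynomial, because the classes $c_k(\mathcal V)$ with $k>0$ are nilpotent. Write $\operatorname{Res}_y$ for the coefficient of $y^{-1}$. We use two textbook facts (see [Ful, Chapters 3 and 14] or [EH]).

**(C)** Let $\mathbb P(\mathcal V)$ be the bundle of lines in $\mathcal V$, and let $y=c_1(\mathcal O(1))$. Then $y$ generates the cohomology of $\mathbb P(\mathcal V)$ over that of the base, and the push-forward of $f(y)$ is $\operatorname{Res}_y f(y)/c_y(\mathcal V)$. The formula also holds when $\mathbb P(\mathcal V)$ is empty, as both sides then vanish.

**(D)** Suppose a space of sections generates a vector bundle on a smooth complex projective variety. Then the zero locus of a general section is smooth of the expected codimension, or empty, and its class is the top Chern class.

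Let $B_d$ be the variety of subrepresentations $N\subset I^0$ of dimension vector $d$, together with a complete flag $0=N_{i,0}\subset\dots\subset N_{i,d_i}=N_i$ at each vertex. Denote the tautological bundles by $\mathcal N_{i,p}$ and $\mathcal N_i$. We evaluate elements of $P_d$ in $H^*(B_d)$ by
$$y_{i,p}\mapsto-c_1(\mathcal N_{i,p}/\mathcal N_{i,p-1}).$$

Since $I^0$ is injective, the map $(I^0)_i\to\bigoplus_{i\to j}(I^0)_j$ is surjective, and its kernel has dimension $w_i(0)$. Once the flags at the vertices $j<i$ are chosen, $N_i$ can be any $d_i$-dimensional subspace of the preimage of $\bigoplus_{i\to j}N_j$. These preimages form a vector bundle $\mathcal V_i$ whose Chern polynomial is
$$C_i(y)=y^{w_i(0)}\prod_{i\to j}\ \prod_{r=1}^{d_j}(y-y_{j,r}).$$
Choosing $N_{i,p}$ means choosing a line in $\mathcal V_i/\mathcal N_{i,p-1}$, which has Chern polynomial $C_i(y)/\prod_{r<p}(y-y_{i,r})$. So $B_d$ is a tower of projective bundles, possibly empty. By (C), the map $P_d\to H^*(B_d)$ is onto, and
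$$\int_{B_d}f=\rho_1\cdots\rho_n(Vf).\tag{8}$$
Here
$$V=\prod_i\prod_{r<p}(y_{i,p}-y_{i,r}),\qquad \rho_i(f)=\operatorname{Res}_{y_{i,1}}\cdots\operatorname{Res}_{y_{i,d_i}}\frac{f}{\prod_pC_i(y_{i,p})},$$
and $1/C_i$ is expanded in nonnegative powers of the $y_{j,r}$ with $j<i$. The map $\rho_i$ is linear over power series in those variables.

There is a natural isomorphism $\operatorname{Hom}_Q(N,I_i)=N_i^*$. So the spaces $\operatorname{Hom}_Q(N,I^1)$ form a vector bundle on $B_d$ with top Chern class $\prod_{i,p}y_{i,p}^{w_i(1)}$. Each morphism $I^0\to I^1$ gives a section by restriction. These sections generate the bundle, because $I^1$ is injective. The section given by $\phi$ vanishes on
$$Z_d=\{\text{points of }B_d\text{ with }N\subset M\}.$$
The orbit of $\phi$ is open and the construction is equivariant, so (D) applies to $\phi$. With (8) this gives
$$\int_{Z_d}f=\rho_1\cdots\rho_n\Big(Vf\prod_{i,p}y_{i,p}^{w_i(1)}\Big).\tag{9}$$

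Let $\operatorname{Alt}=\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma$, where $\sigma\in\prod_i\mathfrak S_{d_i}$ permutes the variables at each vertex. Put $\Omega_i=\prod_{r<p}(t_{i,p}-q^2t_{i,r})$ and $\Omega=\prod_i\Omega_i$. These are units of $P_d$. For $h\in P_d$ put
$$\bar h=\operatorname{Alt}(\Omega h)/V\in P_d .$$

**Proposition 4.** *There is a unit $\kappa\in P_d$ such that, for all $g,h\in P_d$,*
$$\langle\mathbf X^+(h)\,\mathbf X^-(g)\rangle=\int_{Z_d}\kappa\,\bar h\,g .$$

*Proof.* We remove the vertices one at a time, in the order $n,\dots,1$.

Fix $i$, and abbreviate $k=d_i$, $y_p=y_{i,p}$, $t_p=t_{i,p}$ and $X^\pm=X^\pm_{i,a_i}$. Let $\mathbf X^-_{<i}$ and $\mathbf X^-_{\le i}$ be the parts of $\mathbf X^-$ belonging to the vertices $j<i$ and $j\le i$. Let $\zeta=\mathbf X^-_{<i}(f)v$ for a power series $f$ in the corresponding variables. Then $X^+$ kills $\zeta$. By (3), applying $\psi_i(t)$ to $\zeta$ multiplies $f$ by
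$$m_i(t)\prod_{i\to j}\prod_r\gamma_{ij}(t,t_{j,r}).$$
For $i\to j$ we have
$$\gamma_{ij}(a_ie^y,a_je^{y'})=\frac{qe^y-q^{-1}e^{y'}}{e^y-e^{y'}}=\frac{\text{unit}}{y-y'}.$$
Together with (5), this shows:
$$\psi_i(a_ie^y)\ \text{ multiplies } f\text{ by }\ (\text{a fixed unit})\cdot y^{w_i(1)}/C_i(y).\tag{10}$$
The factor $1/C_i$ is expanded as in the definition of $\rho_i$, since $\mathbf X^-_{<i}$ reads jets in the variables $y_{j,r}$.

Now consider the vector
$$X^+(h_1)\cdots X^+(h_k)\,X^-(g_k)\cdots X^-(g_1)\,\zeta .\tag{11}$$
Move $X^+(h_k),\dots,X^+(h_1)$ to the right in turn. By (2), each $X^+(h_p)$ must combine with some $X^-(g_{\sigma(p)})$ to give a residue of $\psi_i(t_{\sigma(p)})$. Note that $dt/t=dy$. Move this $\psi_i$ to the right using (3). It passes exactly those $X^-(g_{\sigma(r)})$ with $r<p$ and $\sigma(r)<\sigma(p)$. Hence the term indexed by $\sigma\in\mathfrak S_k$ acquires the factor
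$$\prod_{\substack{r<p\\ \sigma(r)<\sigma(p)}}\gamma_{ii}(t_{\sigma(p)},t_{\sigma(r)})=(-1)^{\binom k2}\operatorname{sgn}(\sigma)\,\frac{\sigma(\Omega_i)}{\Omega_i'},\qquad\Omega_i'=\prod_{r<p}(t_r-q^2t_p).$$
This equality follows pair by pair from $\gamma_{ii}(t,s)=-(t-q^2s)/(s-q^2t)$. The factor is a unit, so the order of the residues does not matter.

Put $H=\prod_p h_p(y_p)$ and $G=\prod_p g_p(y_p)$. Summing over $\sigma$, we find that (11) is a fixed nonzero constant times
$$\operatorname{Res}_{y_1}\cdots\operatorname{Res}_{y_k}\ \frac{G\cdot\operatorname{Alt}_i(\Omega_iH)}{\Omega_i'}\ \psi_i(t_1)\cdots\psi_i(t_k)\,\zeta ,$$
where $\operatorname{Alt}_i$ antisymmetrizes in $y_1,\dots,y_k$. Now use (10) and linearity. There is a unit $\kappa_i$ such that, for every power series $g$ in the variables at the vertices $j\le i$,
$$X^+(h_1)\cdots X^+(h_k)\,\mathbf X^-_{\le i}(g)\,v=\mathbf X^-_{<i}\Big(\rho_i\Big(\kappa_i\,g\,\operatorname{Alt}_i(\Omega_iH)\prod_py_p^{w_i(1)}\Big)\Big)v .$$

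Apply this for $i=n,\dots,1$ and put $\kappa=\prod_i\kappa_i$. If $h$ is a product of one-variable series, we obtain
$$\langle\mathbf X^+(h)\mathbf X^-(g)\rangle=\rho_1\cdots\rho_n\Big(\kappa\,g\operatorname{Alt}(\Omega h)\prod_{i,p}y_{i,p}^{w_i(1)}\Big).$$
By (9), the right side is $\int_{Z_d}\kappa\bar hg$. Both sides depend linearly on a finite jet of $h$, so the formula holds for all $h$. ∎

## 5. Proof of the Theorem

### The E-invariant as a cokernel

For a representation $K$ of $Q$, consider the map
$$\phi'_*\colon\operatorname{Hom}_Q(K,J^0)\to\operatorname{Hom}_Q(K,J^1).$$
Its kernel is $\operatorname{Hom}_Q(K,M')$. Call its cokernel $E(K)$. By definition,
$$E(\phi,\phi')=\operatorname{Hom}_Q(I^0,J^1)\big/\big(\operatorname{Hom}_Q(I^1,J^1)\,\phi+\phi'\operatorname{Hom}_Q(I^0,J^0)\big).$$
Since $J^0$ and $J^1$ are injective, restriction to $M=\ker\phi$ identifies this space with $E(M)$. Put $\varepsilon=\dim E(M)$. We must show that $\mathfrak o(L,L')=\varepsilon$.

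In the same way, $E(M')=E(\phi',\phi')$. By the displayed formula, this is the normal space to the orbit of $\phi'$. That orbit is open, so $E(M')=0$.

### The upper bound

Put $z=e^{-u}$, so that $t_{i,p}/z=a_ie^{u+y_{i,p}}$. For $k=0,1$, let $\mathcal H^k$ be the vector bundle on $Z_d$ with fibres $\operatorname{Hom}_Q(N,J^k)$. Then
$$c_u(\mathcal H^k)=\prod_{i,p}(u+y_{i,p})^{w_i'(k)}.$$
By Lemma 1, applying $T$ to $\mathbf X^-(g)v$ divides $g$ by $\prod_{i,p}m_i'(a_ie^{u+y_{i,p}})$. Use (5) and Proposition 4, with scalars extended to $\Bbbk((u))$. We obtain
$$\langle\mathbf X^+(h)\,T\,\mathbf X^-(g)\rangle=\int_{Z_d}\tilde\kappa\,\bar h\,g\ \frac{c_u(\mathcal H^0)}{c_u(\mathcal H^1)},$$
where $\tilde\kappa$ is a unit of $P_d[[u]]$ that does not depend on $g$ or $h$.

Choose a complement $\Gamma$ to the image of $\phi'_*$ in $\operatorname{Hom}_Q(M,J^1)$, so that $\dim\Gamma=\varepsilon$. If $N\subset M$, then every morphism $N\to J^1$ extends to $M$. So the map $(\alpha,\beta)\mapsto\phi'\alpha+\beta|_N$ from $\operatorname{Hom}_Q(N,J^0)\oplus\Gamma$ to $\operatorname{Hom}_Q(N,J^1)$ is onto. This gives an exact sequence of vector bundles on $Z_d$:
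$$0\to\mathcal K\to\mathcal H^0\oplus\mathcal O^{\oplus\varepsilon}\to\mathcal H^1\to0 .$$
Thus $c_u(\mathcal K)\,c_u(\mathcal H^1)=u^\varepsilon c_u(\mathcal H^0)$, and
$$\boxed{\ \langle\mathbf X^+(h)\,T\,\mathbf X^-(g)\rangle=u^{-\varepsilon}\int_{Z_d}\tilde\kappa\,\bar h\,g\;c_u(\mathcal K).\ }\tag{12}$$
The integral is a power series in $u$. By Proposition 3, $\mathfrak o(L,L')\le\varepsilon$.

### The lower bound

We look for $d$ such that $Z_d\neq\varnothing$ and $\mathcal K=0$. The function
$$\chi(K)=\dim\operatorname{Hom}_Q(K,J^0)-\dim\operatorname{Hom}_Q(K,J^1)=\dim\operatorname{Hom}_Q(K,M')-\dim E(K)$$
is additive on short exact sequences.

Let $N\subset M$ be the intersection of the kernels of all morphisms $M\to M'$. Then $\operatorname{Hom}_Q(M/N,M')=\operatorname{Hom}_Q(M,M')$. Moreover $M/N$ embeds in some $(M')^{\oplus s}$. Since $J^1$ is injective, $E(M/N)$ is then a quotient of $E(M')^{\oplus s}=0$. Hence
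$$\chi(N)=\chi(M)-\chi(M/N)=-\varepsilon .$$
Let $d$ be the dimension vector of $N$. Then $Z_d$ is nonempty, and $\mathcal K$ has rank $\chi(N)+\varepsilon=0$. So $c_u(\mathcal K)=1$.

The variety $Z_d$ has positive degree in a projective embedding of $B_d$, and $P_d\to H^*(B_d)$ is onto. So there is $f\in P_d$ with $\int_{Z_d}f\ne0$. Take $g=f/(\tilde\kappa|_{u=0})$ and $h=V/\Omega$. Then $\bar h=\prod_id_i!$, and the coefficient of $u^{-\varepsilon}$ in (12) is
$$\Big(\prod_id_i!\Big)\int_{Z_d}f\ \ne\ 0 .$$
So a matrix coefficient of $R(z)$ has pole order exactly $\varepsilon$ at $z=1$. Therefore
$$\mathfrak o(L(w),L(w'))=\varepsilon=\dim E(\phi(w),\phi(w')).\qquad∎$$
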